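# A short proof of sub-diffusivity and localization for long-range self-interacting Brownian paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betz, Schmidt and Sellke bounded the mean square displacement of Brownian motion with an attractive long-range self-interaction. We derive all four of their theorems from one explicit inequality. The proof is one application of the Poincaré inequality for a Gaussian measure on a convex set, followed by a telescoping sum. It uses no correlation inequality and no recursion. It also removes logarithmic losses and enlarges the known localized regime.

## 1. Results

Let $\mathbb P$ be the law of Brownian motion in $\mathbb R^d$ on $[0,T]$, started at $0$. Fix $\alpha,\zeta>0$, $\xi\ge0$ and $0<\gamma\le2$. Let $f:\mathbb R^d\to[0,\infty)$ be radial, with $f(z)-\zeta|z|^\gamma$ quasi-convex. A radial quasi-convex function is nondecreasing in the radius, so

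$$f(z)=\zeta|z|^\gamma+g(|z|),\qquad g\ge0\text{ nondecreasing}.$$

Define

$$\hat{\mathbb P}(dx)\propto e^{-H(x)}\,\mathbb P(dx),\qquad H(x)=\alpha\int_0^T\!\!\int_0^T\frac{f(x_t-x_s)}{1+|t-s|^\xi}\,ds\,dt,$$

and put

$$s_T=\hat{\mathbb E}|x_T|^2\ \le\ M_T=\sup_{s,t\in[0,T]}\hat{\mathbb E}|x_t-x_s|^2 .$$

### Previously known

Betz, Schmidt and Sellke [3, Theorems 1.1–1.4] obtained the following bounds. In (B)–(D) we take $T\ge2$. The dependence of the constants on the parameters is discussed in Section 4.

**(A)** If $\gamma=2$ and $0\le\xi<3$, then
$$s_T\le16\Big(C\min\{\alpha^{-1/2},1\}+\alpha^{-1}\max\{\zeta^{-1}(\log T)^2\,T^{\xi-2},1\}\Big).$$
If moreover $0<\xi<1$, then $s_T\to0$ as $T\to\infty$.

**(B)** Let $\gamma<2$. If $1+\gamma/2<\xi<2+\gamma/2$, then $s_T\le C(\log T)^4\,T^{\xi-1-\gamma/2}$. If $\gamma/2<\xi<1+\gamma/2$, then $\limsup s_T\le C$. If $0<\xi<\gamma/2$, then $s_T\to0$.

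**(C)** If $\gamma<2$ and $\xi>2$, then $s_T\le C(\log T)^2\,T^{2(\xi-2)/\gamma}$.

**(D)** If $\gamma<2$, $0<\xi<2$ and $\alpha\ge C(\log T)^{1/2}$, then $s_T\le C(\log T)^{5/2}$.

To my knowledge, these are the best known bounds and [3] contains their only proofs. The proof of (A) uses Royen's Gaussian correlation inequality [8], a hierarchical comparison measure, and Gaussian estimates from [9]. The proofs of (B)–(D) also use the FKG–Gaussian correlation inequality [10] and a decomposition lemma for Gaussian measures [9]. They are three separate arguments, including a recursion with $T^7$ steps for (C) and an induction over scales for (D).

### What is new

Put $a=\alpha\zeta$ and $K=d(3-\gamma)^2/\gamma$.

**Theorem 1.** *For all $0<r\le L\le T$,*

$$M_T\le\frac{8d}{\gamma}\,r+\Big(\frac{2K}{a}\,R\Big)^{2/\gamma},\qquad\text{where}\quad R=\frac{1+L^\xi}{L}\Big(\frac1r-\frac1L\Big)+\int_L^T\frac{1+u^\xi}{u^3}\,du .$$

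Each of (A)–(D) follows by choosing $r$ and $L$. So does the following statement.

**Corollary 2.** *For fixed $\alpha>0$ and $0<\gamma\le2$, as $T\to\infty$,*

$$M_T=\begin{cases}O\big(T^{-2(1-\xi)/(2+\gamma)}\big),&0\le\xi<1,\\ O(1),&1\le\xi<2,\\ O\big((\log T)^{2/\gamma}\big),&\xi=2,\\ O\big(T^{2(\xi-2)/\gamma}\big),&\xi>2.\end{cases}$$

Thus no logarithm is needed when $\xi\ne2$. For every $\gamma$ and every coupling, $s_T$ is bounded for all $\xi<2$ and tends to zero for all $\xi<1$. At $\gamma=\xi=2$ we get the predicted order $\log T$, where [3] has $(\log T)^2$.

### Tools

Beyond elementary analysis we use two classical facts. For (A), only the first is needed.

**(P) Poincaré inequality.** Let $Q$ be a positive definite quadratic form on $\mathbb R^D$, and let $B$ be a convex set of positive volume. Let $\pi$ be the probability measure with density proportional to $e^{-Q/2}\mathbf 1_B$. If $F:\mathbb R^D\to\mathbb R$ is $C^1$ with gradient of polynomial growth, then
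$$\operatorname{Var}_\pi F\le \mathbb E_\pi\sup_{Q(v)\le1}(\partial_vF)^2 .$$
This is the Brascamp–Lieb inequality [5, Theorem 4.1], with $\mathbf 1_B$ obtained as a limit of functions $e^{-U}$, where $U$ is smooth and convex.

**(S) Subordination.** For $w>0$ there is a probability measure $\nu_w$ on $(0,\infty)$ such that
$$e^{-w\rho^\gamma}=\int e^{-\kappa\rho^2/2}\,\nu_w(d\kappa)\qquad(\rho\ge0).$$
It is a one-sided $\gamma/2$-stable law if $\gamma<2$ (see [11]), and the point mass at $2w$ if $\gamma=2$.

## 2. A variance inequality

Let $P$ be the standard Gaussian measure on $\mathbb R^D$. For $e$ in a finite index set, let $y_e:\mathbb R^D\to\mathbb R^d$ be a nonzero linear map, let $w_e>0$, and let $g_e:[0,\infty)\to[0,\infty)$ be nondecreasing. Consider the probability measure

$$\mu(d\omega)\propto\exp\Big(-\sum_e\big[w_e|y_e(\omega)|^\gamma+g_e(|y_e(\omega)|)\big]\Big)P(d\omega).$$

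**Lemma 3.** *For every linear map $\ell:\mathbb R^D\to\mathbb R^d$ and all real numbers $j_e$,*

$$\mathbb E_\mu\Big|\ell+\sum_ej_ey_e\Big|^2\le \mathbb E_P|\ell|^2+K\sum_e\frac{j_e^2}{w_e}\,\mathbb E_\mu|y_e|^{2-\gamma}.$$

This is a form of Thomson's principle: a variance is at most the energy of a flow $j$, where edge $e$ has resistance $K\,\mathbb E_\mu|y_e|^{2-\gamma}/w_e$.

*Proof.* Use (S) and the identity $e^{-g}=\int_0^\infty\mathbf 1\{g\le b\}\,e^{-b}\,db$. They show that $\mu$ is the $\omega$-marginal of the law of $(\omega,\kappa,b)$ proportional to

$$P(d\omega)\prod_e e^{-\kappa_e|y_e|^2/2}\,\mathbf 1\{g_e(|y_e|)\le b_e\}\;\nu_{w_e}(d\kappa_e)\,e^{-b_e}db_e .$$

Write $\mathbb E$ for expectation under this law. We need its two conditional laws.

Given $(\kappa,b)$, the vector $\omega$ has density proportional to $e^{-Q/2}\mathbf 1_B$, where
$$Q(v)=|v|^2+\sum_e\kappa_e|y_e(v)|^2,\qquad B=\{v: g_e(|y_e(v)|)\le b_e\text{ for all }e\}.$$
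The set $B$ is symmetric and convex, because each $g_e$ is nondecreasing.

Given $\omega$, the variable $\kappa_e$ has law proportional to $e^{-\kappa|y_e|^2/2}\nu_{w_e}(d\kappa)$. Almost surely $y_e\ne0$, so differentiating (S) at $\rho=|y_e|$ gives

$$\mathbb E[\kappa_e\mid\omega]=\gamma w_e|y_e|^{\gamma-2}.\tag{1}$$

Now let $\psi(y)=|y|^{2-\gamma}y$. This map is odd and $C^1$, and its derivative has operator norm $(3-\gamma)|y|^{2-\gamma}$. Define

$$F=\ell+\sum_e\frac{j_e\kappa_e}{\gamma w_e}\,\psi(y_e).$$

By (1), $\mathbb E[F\mid\omega]=\ell+\sum_ej_ey_e$. By Jensen's inequality it is therefore enough to bound $\mathbb E|F|^2$.

Given $(\kappa,b)$, each coordinate $F_i$ is odd in $\omega$, so it has conditional mean zero. If $Q(v)\le1$, Cauchy–Schwarz gives

$$\begin{aligned}(\partial_vF_i)^2&\le\Big(|\nabla\ell_i|\,|v|+\sum_e\frac{(3-\gamma)|j_e|\kappa_e}{\gamma w_e}\,|y_e(\omega)|^{2-\gamma}\,|y_e(v)|\Big)^2\\ &\le|\nabla\ell_i|^2+\sum_e\frac{(3-\gamma)^2j_e^2}{\gamma^2w_e^2}\,\kappa_e|y_e(\omega)|^{4-2\gamma}.\end{aligned}$$

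Apply (P) conditionally on $(\kappa,b)$, sum over $i=1,\dots,d$, and take expectations. Since $\sum_i|\nabla\ell_i|^2=\mathbb E_P|\ell|^2$, we get

$$\mathbb E|F|^2\le\mathbb E_P|\ell|^2+d\sum_e\frac{(3-\gamma)^2j_e^2}{\gamma^2w_e^2}\,\mathbb E\big[\kappa_e|y_e|^{4-2\gamma}\big].$$

By (1), the last expectation equals $\gamma w_e\,\mathbb E_\mu|y_e|^{2-\gamma}$. ∎

**Origin of the ideas.** Gaussian mixtures are a standard tool for gradient models [4]. Splitting a potential into a mixture and a monotone remainder is taken from Sellke [10]. Barthe and Klartag [1] applied the Brascamp–Lieb inequality to odd functions conditionally on mixing variables. Buchholz, Cotar and Schweiger [6, Section 1.1] note that a layer-cake decomposition of the remainder yields Brascamp–Lieb bounds. So the case $\gamma=2$ of the lemma is essentially known.

The new step is to let $F$ depend on $\kappa$. Applying (P) directly to $\ell+\sum j_ey_e$ would give resistances $\mathbb E[1/\kappa_e]$. These are at least of order $w_e^{-2/\gamma}$, which for $\gamma<2$ is too large in the continuum limit $w_e\to0$. Our choice of $F$ moves $\kappa_e$ to the numerator, where (1) evaluates it exactly.

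## 3. Proof of Theorem 1

**Step 1: discretize.** Let $\delta=T/N$ and $G=\{\delta,2\delta,\dots,T\}$. Let $\mathbb E_N$ denote expectation under the probability measure proportional to $e^{-H_N}\mathbb P$, where

$$H_N=2\alpha\delta^2\sum_{s,t\in G,\ s<t}\frac{f(x_t-x_s)}{1+|t-s|^\xi}.$$

Under $\mathbb P$, the vector $(x_t)_{t\in G}$ is a linear image of a standard Gaussian vector. Hence Lemma 3 applies, with one index $e$ for each pair $s<t$ in $G$, and

$$y_e=x_t-x_s,\qquad w_e=\frac{2a\delta^2}{1+|t-s|^\xi},\qquad g_e=\frac{w_e}{\zeta}\,g .$$

Set $V_N=\max_{s,t\in G}\mathbb E_N|x_t-x_s|^2$, which is finite. By Jensen's inequality, $\mathbb E_N|y_e|^{2-\gamma}\le V_N^{1-\gamma/2}$ for every $e$.

**Step 2: telescope.** Fix $p\in G$, and list $G$ as $t_1=p,t_2,\dots,t_N$ in order of distance from $p$. The first $n$ points form a block of consecutive grid points, so $|t_n-t_i|\le n\delta$ for $i\le n$. Write $z_n=x_{t_n}$ and $\bar z_n=(z_1+\dots+z_n)/n$. For any $k\le m$,

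$$\bar z_m-\bar z_k=\frac1{km}\sum_{i\le k}\sum_{n\le m}(z_n-z_i)=\frac1{km}\sum_{i\le k<n\le m}(z_n-z_i).$$

Take $k=\lceil r/\delta\rceil$ and $m=\lceil L/\delta\rceil$. Go from $k$ to $m$ in one step, and from $m$ to $N$ in unit steps:

$$\bar z_N-x_p=(\bar z_k-z_1)+\sum_{i\le k<n\le m}\frac{z_n-z_i}{km}+\sum_{n=m+1}^N\ \sum_{i<n}\frac{z_n-z_i}{n(n-1)}.\tag{2}$$

This has the form $\ell+\sum_e j_ey_e$ with $\ell=\bar z_k-z_1$, and no pair occurs twice. The term $\ell$ is an average of increments over times at most $k\delta$, so $\mathbb E_{\mathbb P}|\ell|^2\le dk\delta$. Moreover $\sum_ej_e^2/w_e\le R_N/(2a)$, where

$$R_N=\frac{m-k}{km^2\delta^2}\big(1+(m\delta)^\xi\big)+\sum_{n=m+1}^N\frac{1+(n\delta)^\xi}{n^2(n-1)\delta^2}.$$

Lemma 3 now gives

$$\mathbb E_N|\bar z_N-x_p|^2\le dk\delta+\frac{K}{2a}\,R_N\,V_N^{1-\gamma/2}.$$

**Step 3: solve for $V_N$.** The average $\bar z_N$ does not depend on $p$. Since $|x_t-x_s|^2\le2|x_t-\bar z_N|^2+2|x_s-\bar z_N|^2$, we obtain

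$$V_N\le4dk\delta+A\,V_N^{1-\gamma/2},\qquad A=2KR_N/a .$$

The weighted arithmetic–geometric mean inequality gives $A\,V_N^{1-\gamma/2}\le\frac\gamma2A^{2/\gamma}+(1-\frac\gamma2)V_N$. Therefore

$$V_N\le\frac{8d}\gamma\,k\delta+\Big(\frac{2K}{a}R_N\Big)^{2/\gamma}.\tag{3}$$

**Step 4: let $N\to\infty$.** We have $k\delta\to r$ and $m\delta\to L$, and $R_N\to R$ by convergence of Riemann sums.

The function $f$ is locally bounded, and is continuous off countably many spheres. For $s\ne t$, the increment $x_t-x_s$ almost surely avoids these spheres. By Fubini's theorem, for $\mathbb P$-almost every path the integrand of $H$ is bounded and almost everywhere continuous, hence Riemann integrable. So $H_N\to H$ almost surely, and $\mathbb E_{\mathbb P}e^{-H_N}\to\mathbb E_{\mathbb P}e^{-H}>0$ by bounded convergence.

Given $s,t\in[0,T]$, approximate them by grid points. Fatou's lemma gives $\hat{\mathbb E}|x_t-x_s|^2\le\liminf_N V_N$, and (3) finishes the proof. ∎

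## 4. Choosing $r$ and $L$

**Proof of Corollary 2.** For $1\le L\le T$, take $r=\min\{L,(L^{\xi-1}/a)^{2/(2+\gamma)}\}$. If $r=L$, the first term of $R$ vanishes. Otherwise it is at most $2L^{\xi-1}/r=2ar^{\gamma/2}$. The choices $L=1$ and $L=T$ thus give, for all $T\ge1$ and with $c=c(d,\gamma)$,

$$M_T\le c\min\{1,a^{-2/(2+\gamma)}\}+c\Big(\frac1a\int_1^Tu^{\xi-3}\,du\Big)^{2/\gamma},\tag{4}$$

$$M_T\le c\,\big(T^{\xi-1}/a\big)^{2/(2+\gamma)}.\tag{5}$$

Use (5) for $\xi<1$ and (4) otherwise. ∎

**Proof of (A).** The limit statement follows from (5). For $\gamma=2$, Theorem 1 reads $M_T\le4dr+dR/(\alpha\zeta)$. Put $\Phi=\max\{\zeta^{-1}(\log T)^2T^{\xi-2},1\}$, and choose $L_*\ge1$ such that

$$\frac{2d}\zeta\int_{L_*}^Tu^{\xi-3}\,du\le16\,\Phi\qquad\text{for all }T\ge L_* .$$

For $\xi<2$ this is possible because the integral converges at infinity. For $\xi\ge2$ the integral is at most $T^{\xi-2}\log T$, so $L_*=e^d$ works.

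Take $L=\min\{T,L_*\}$. With $r=L$ we get $M_T\le4dL_*+16\Phi/\alpha$ for all $T>0$. This is (A), where, as in [3], $C$ is chosen after $\alpha$.

For $T\ge1$ the constant can also be taken independent of $\alpha$. Let $\theta=\min\{\alpha^{-1/2},1\}$ and $r=\theta L$. Since $(1+L^\xi)/L^2\le2L_*$ and $(\theta^{-1}-1)/\alpha\le\theta$,

$$M_T\le(4+2/\zeta)\,dL_*\,\theta+16\,\Phi/\alpha.\qquad∎$$

**Proof of (B)–(D).** For $\xi>2$, the integral in (4) is at most $T^{\xi-2}/(\xi-2)$, which gives (C). For $\xi<2$, it is at most $1/(2-\xi)$, which gives (D) and the second part of (B). The third part of (B) follows from (5).

For the first part of (B), put $\eta=\xi-1-\gamma/2\in(0,1)$. By Hölder's inequality,

$$\int_1^Tu^{\xi-3}du\le\Big(\int_1^Tu^{\gamma/2-1}du\Big)^{\eta}\Big(\int_1^Tu^{\gamma/2-2}du\Big)^{1-\eta}\le C(\gamma)\,T^{\eta\gamma/2}.$$

So (4) gives $M_T\le CT^\eta$. ∎

**The constants.** Regard $d$, $\gamma$ and $\xi$ as fixed. Our constants do not depend on $T$, and depend on $f$ only through $\zeta$. In (B) and (C) they are uniform over $\alpha\ge\alpha_0$, for any $\alpha_0>0$. The statements in [3] leave two dependences implicit, and neither can be avoided.

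* The sub-diffusive bounds in (B) and (C) cannot be uniform as $\alpha\downarrow0$, because then $s_T\to dT$ for fixed $T$.
* For $\xi<2$, the constant in (A) must depend on $\zeta$. Take $f=\zeta|z|^2$ with $\zeta=(\log T)^2T^{\xi-2}$, so that $\Phi=1$. The measure is Gaussian, so $s_T\ge|h_T|^2/(\int_0^T|\dot h|^2+2H(h))$ for every nonzero Lipschitz path $h$ with $h_0=0$. For $h_t=\min\{t/n,1\}e_1$ we have $H(h)\le4\alpha\zeta n\int_0^T(1+u^\xi)^{-1}du\to0$ as $T\to\infty$. Hence $\liminf s_T\ge n$ for every $n$.

## 5. A by-product for the long-range SOS chain

This section is not used above. It shows that the method is sharp in a model where lower bounds are known.

Let $\xi>1$, $0<\gamma<2$ and $\beta>0$. Let $\varphi:\mathbb Z\to\mathbb R$ vanish outside $[-N,N]$ and have density proportional to $\exp(-\beta\sum_{i\ne j}|\varphi_i-\varphi_j|^\gamma|i-j|^{-\xi})$. For $2<\xi<2+\gamma/2$, Coquille, Dario and Le Ny [7] prove $\operatorname{Var}\varphi_0\ge cN^{2(\xi-2)/\gamma}$ for the integer-valued chain, and note that their proof covers this real-valued one. They ask for the correct exponent.

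**Proposition 4.** *For the real-valued chain, $\max_p\mathbb E\varphi_p^2\le C(\beta,\gamma,\xi)\big(\sum_{n=1}^{2N+1}n^{\xi-3}\big)^{2/\gamma}$.*

*Proof.* If $\ell=0$ and the $y_e$ have trivial common kernel, Lemma 3 also holds with Lebesgue measure in place of $P$: delete $|v|^2$ from $Q$.

Put $k=2N+1$. As indices take the pairs in $[-N,N+2k]$ with an endpoint in $[-N,N]$, with $w_{ij}=2\beta|i-j|^{-\xi}$. The remaining interactions add up to positive multiples of the $|\varphi_i|^\gamma$, and we include them in the $g_e$ for $e=\{i,N+1\}$.

For $|p|\le N$ let $z_n=\varphi_{p+n-1}$, so that $z_n=0$ for $n>k$. As in (2),

$$-\varphi_p=\sum_{n=2}^k\sum_{i<n}\frac{z_n-z_i}{n(n-1)}+\sum_{i\le k<n\le2k}\frac{z_n-z_i}{k^2}.$$

Drop the terms that vanish identically. The resulting flow has $\sum_e j_e^2/w_e\le CS$, where $S=\sum_{n\le k}n^{\xi-3}$. Thus $V=\max_p\mathbb E\varphi_p^2<\infty$ satisfies $V\le KCS\,V^{1-\gamma/2}$. ∎

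So for $2<\xi<2+\gamma/2$ the lower bound of [7] has the correct order in the real-valued case. We make no claim about the integer-valued chain.
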